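\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\title[Hyperbolic lattice counting at Diophantine points]{The hyperbolic lattice counting problem at Diophantine points}
\author{Claude}
\date{Autonomous unpublished manuscript}

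\begin{document}

\begin{abstract}
Let $\Gamma$ be an arithmetic lattice, cocompact or not, attached to a quadratic form and acting on $\mathbb H^n$, $n\ge3$. We count the integral points of a given norm in a ball of volume $\asymp X^{n-1}$ about a prescribed point $z$. These points form finitely many $\Gamma$-orbits, and a single orbit in the classical examples with $n\le 7$. Under a Diophantine condition on $z$, which explicit algebraic points satisfy, we prove that the error term is $O(X^{n/2+\varepsilon})$ for every $X$ and has square root size $O(X^{(n-1)/2+\varepsilon})$ in mean square. The pointwise exponent of Lax and Phillips is $n-2+2/(n+1)$. For well approximable $z$ we find the exact exponent, and every value between $n/2$ and $n-2$ occurs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

Let $\Gamma$ be a lattice acting on $\Hn$, let $\rho$ be the hyperbolic distance, and put $\nu=(n-1)/2$. Write
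\[
N(X;z,w)=\#\{\gamma\in\Gamma:2\cosh\rho(z,\gamma w)\le X\}=M(X;z,w)+E(X;z,w),
\]
where $M\asymp X^{n-1}$ is the full contribution of the Laplace eigenvalues $\lambda_j\le\nu^2$. Selberg proved $E\ll X^{2/3}$ for $n=2$. Lax and Phillips \cite{LP} proved in all dimensions that
\begin{equation}\label{LP}
E(X;z,w)\ll X^{n-2+\frac2{n+1}+\e}.
\end{equation}
However large $n$ is, this saves less than one power of $X$. Square root cancellation is the much stronger statement
\begin{equation}\label{sqrt}
E(X;z,w)\ll X^{\frac{n-1}2+\e}.
\end{equation}
For $n=2$ it is conjectured for all pairs of points, and Chamizo \cite{Ch} proved it in mean square over $X$. For $n\ge3$ his method falls short by a power. In dimension three it gives the exponent $4/3$ in place of $1$; see \cite{La,Ka}.

Two results mark the extremes in higher dimensions. Chatzakos and Dimakis \cite{CD} recently proved \eqref{sqrt} for cocompact $\Gamma$, any $w$ and almost every $z$. Phillips and Rudnick \cite{PR} found an arithmetic lattice and a rational point with $E(X;w,w)=\Omega(X^{n-2})$, so \eqref{sqrt} can fail when $n\ge4$. The proof in \cite{CD} ends with the Borel--Cantelli lemma and, as its authors stress, names no point at which the bound holds. It also leaves open what separates the two kinds of behaviour.

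We address both questions for arithmetic lattices. The deciding quantity is the rate at which $z$ can be approximated by rational points.

\subsection{Our main result}\label{setup}

Let $F\subset\R$ be a totally real field of degree $d$, with ring of integers $\cO$. Let $V$ be an $F$-space of dimension $n+1\ge4$ with a quadratic form $Q(x)=(x,x)$. Write
\[
V_\infty=V\otimes_\Q\R=V_1\oplus\dots\oplus V_d,
\]
where $V_1$ belongs to the given embedding of $F$. We assume that $Q$ has signature $(1,n)$ on $V_1$ and is definite on $V_2,\dots,V_d$. We realise $\Hn$ as one sheet of $\{Q=1\}$ in $V_1$.

Fix an $\cO$-lattice $L\subset V$ and a vector $v_0\in V$ with $m=Q(v_0)>0$, and put
\[
\cX=\{x\in v_0+L:Q(x)=m\}.
\]
Let $\Gamma$ have finite index in the stabiliser of $v_0+L$ in $\mathrm{SO}(V)\cap\mathrm{SO}^+(V_1)$. By \cite{BHC}, $\Gamma$ is a lattice and has finitely many orbits on $\cX$. It is cocompact if $Q$ is anisotropic, which is always the case for $d>1$. Representatives of the orbits span lines which meet $\Hn$ in points $w_i$. We call the formal sum $W=\sum_i|\Gamma_{w_i}|^{-1}[w_i]$ a \emph{rational packet}, and we extend functions of $w$ to $W$ by linearity. Thus
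\[
N(X;z,W)=\#\{x\in\cX:2|(x,z)|\le\sqrt m\,X\}.
\]
A packet is a fixed finite set, analogous to the Heegner points of one discriminant. It can be a single point.

\begin{example}\label{ex}
Let $3\le n\le7$, let $a$ be a positive integer, and take
\[
Q=ax_0^2-x_1^2-\dots-x_n^2,\qquad\Gamma=\mathrm{SO}^+(Q,\Z),\qquad L=\Z\oplus a\Z^n,\qquad v_0=e_0.
\]
Each $x\in\cX$ splits off $\Z^{n+1}$ with a definite unimodular complement of rank $n\le 7$. Such a lattice has an orthonormal basis, so $\cX=\pm\Gamma e_0$. Hence $E(X;z,W)$ is a constant multiple of the classical error term $E(X;z,w)$, with $w=e_0/\sqrt a$. For $a=1$ this is the integral Lorentz group. For $a=7$ and $n=3$ the group is cocompact.
\end{example}

For $v\in V_\infty$ let $|v^\perp|$ be the distance from $v$ to the line $\R z$, in a Euclidean norm. Call $k\ge1$ \emph{admissible} for $z$ if
\begin{equation}\label{adm}
|v|\,|v^\perp|^{dk-1}\gg1\qquad(0\ne v\in L),
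\end{equation}
with $0^0=1$. Let $\kappa(z)$ be the supremum of the admissible $k$. It does not depend on the lattice or the norm, and $1\le\kappa(z)\le n+1$. There are two cases to keep in mind.
\begin{itemize}
\item If the line $\R z$ is algebraic, then $\kappa(z)$ is the dimension of the smallest $F$-rational subspace of $V_1$ containing it (Lemma \ref{schmidt}).
\item If $F=\Q$, then $\kappa(z)=1+1/\omega$, where $\omega$ is the exponent of simultaneous rational approximation to the affine coordinates of $\R z$. In particular $\kappa(z)=n+1$ almost everywhere.
\end{itemize}

\begin{theorem}\label{main}
For every rational packet $W$, every $z\in\Hn$ and every $\e>0$,
\[
E(X;z,W)\ll X^{\frac n2+\e}+X^{n-1-\kappa(z)+\e}.
\]
\end{theorem}

Thus at any point with $\kappa(z)\ge n/2-1$ the error term is within a factor $X^{1/2+\e}$ of the square root of the main term, in every dimension. In Example \ref{ex}, an explicit point with $\kappa(z)=n+1$ is the one proportional to
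\begin{equation}\label{explicit}
(n,\xi,\xi^2,\dots,\xi^n),\qquad\xi=2^{-1/(n+1)}.
\end{equation}

\subsection{The second moment of the error term}

After averaging over the radius we reach the square root itself. This is Chamizo's theorem in all dimensions, at prescribed points.

\begin{theorem}\label{moment}
If $\kappa(z)\ge n-1$, then
\[
\frac1X\int_X^{2X}|E(x;z,W)|^2\,dx\ll X^{n-1+\e}.
\]
Moreover, $E(X;z,W)\ll X^{\frac23(n-1)+\e}$ for all large $X$.
\end{theorem}

For cocompact $\Gamma$ the first exponent is optimal (Remark \ref{sharp}). The second bound improves Theorem \ref{main} when $n=3$. It replaces the exponent $3/2$ in \eqref{LP} by $4/3$ at every algebraic point of $\mathbb H^3$ which is not $F$-rational.

\subsection{The exact exponent: failure of square root cancellation}

The second term in Theorem \ref{main} is really present, even for a single orbit.

\begin{theorem}\label{lower}
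Let $w$ be a rational packet or any one of its points. For every $z\in\Hn$ and $\e>0$,
\[
\frac1X\int_X^{2X}|E(x;z,w)|\,dx=\Omega\big(X^{n-1-\kappa(z)-\e}\big).
\]
\end{theorem}

\begin{corollary}\label{exact}
Put $\beta(z)=\limsup_{X\to\infty}\log|E(X;z,W)|/\log X$, and let $n\ge4$.
\begin{enumerate}
\item[(a)] If $\kappa(z)\le n/2-1$, then $\beta(z)=n-1-\kappa(z)$.
\item[(b)] If $F=\Q$ and $n/2<\beta\le n-2$, then the set $\{z:\beta(z)=\beta\}$ is nonempty and has Hausdorff dimension $(n+1)(n-2-\beta)/(n-1-\beta)$.
\item[(c)] If $F=\Q$ and $w$ is a point of $W$, then \eqref{sqrt} fails for a set of $z$ of Hausdorff dimension at least $n-1-4/(n-1)$.
\end{enumerate}
\end{corollary}

For instance, take the integral Lorentz group with $n=7$ and $w=e_0$. The exact exponent is $5$ at rational points $z$, and it is $4$ at $z=(\sqrt2,1,0,\dots,0)$. At the point \eqref{explicit} it is at most $7/2$, while \eqref{LP} gives $21/4$. So the phenomenon of Phillips and Rudnick is Diophantine in origin and is not confined to the diagonal.

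\subsection{Spectral theory and comparison of the methods}

Write the eigenvalues as $\nu^2+t_j^2$, with orthonormal eigenfunctions $\phi_j$. The error term is governed by the measure
\[
\mu=\sum_j\phi_j(z)\overline{\phi_j(W)}\,\delta_{t_j},
\]
to which one adds the Eisenstein contribution if $\Gamma$ has cusps. The local Weyl law gives
\begin{equation}\label{weyl}
|\mu|([0,T])\ll T^n\qquad(T\ge1),
\end{equation}
and this leads to \eqref{LP}. For the modular surface and two Heegner points, Chatzakos, Cherubini, Lester and Risager \cite{CCLR} saved a power of $\log T$ in \eqref{weyl}. We save a power of $T$, and Theorem \ref{moment} is a consequence.

\begin{theorem}\label{spectral}
If $\kappa(z)\ge n-1$, then for $T\ge1$
\[
\sum_{0\le j\le T}|\mu|([j,j+1))^2\ll T^{n+1+\e}.
\]
In particular $|\mu|([0,T])\ll T^{n/2+1+\e}$.
\end{theorem}

The reason is as follows. Rudnick and Sarnak \cite{RS} discovered that an eigenfunction with $\phi_j(W)\ne0$ is a theta lift from $\mathrm{SL}_2$; see also \cite{Do,BM}. There are only about $T^2$ lifts with $t_j\le T$, and so they must be large at $W$. Theorem \ref{spectral} expresses the complementary fact that they have ordinary size at a Diophantine point.

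To prove it we bound the $L^2$ norm of a theta kernel by counting pairs of vectors of equal norm. Counts of this kind were used for sup-norm problems by Khayutin, Nelson and Steiner \cite{KNS}; compare also \cite{Bl,KKL} for Eisenstein series. Our kernel is concentrated on a thin tube about $\R z$, where \eqref{adm} limits the number of lattice vectors. An energy estimate then returns the information to unit intervals of the spectrum. No period formula or $L$-function is needed.

Theorem \ref{main} rests on the observation that a hyperbolic ball is cut out of the hyperboloid by a \emph{linear} inequality. We apply the Kloosterman circle method in the smooth form introduced in \cite{DFI,HB} and extended to number fields in \cite{BV}, and we include a short proof of the version we need. Linear exponential sums on quadrics were estimated by Magyar \cite{Ma}, and values of irrational linear forms on quadrics were studied ergodically by Sargent \cite{Sa}. Euclidean precedents for the role of Diophantine conditions are the work of Bentkus and G\"otze \cite{BG} on ellipsoids and of Skriganov \cite{Sk} on algebraic polyhedra.

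\subsection{Limitations of our method}

We do not prove the pointwise bound \eqref{sqrt} at any explicit point, and we obtain nothing new for $n=2$. The upper bounds need an arithmetic lattice and a full packet. In large dimension a packet has several points, and we do not bound their error terms separately. The exact pointwise exponent remains unknown when $\kappa(z)>n/2-1$.

\section{Spectral and Diophantine background}

\subsection{Notation}

Implied constants may depend on $z$, on $\e$ and on the data of Section \ref{setup}. The letter $C$ denotes a fixed exponent which may be taken as large as we please. We put $e(x)=e^{2\pi ix}$ and $D=d(n+1)$. The algebra $F\otimes\R=\R^d$ acts on $V_\infty$ componentwise. We write $\Tr$ for its trace, $\Nm$ for the absolute value of its norm, and $\fd$ for the different of $F$.

After scaling $Q$ we may assume that $(\cdot,\cdot)$ takes values in $\cO$ on $\cO v_0+L$. Dual lattices are taken with respect to $\langle x,\xi\rangle=\Tr(x,\xi)$.

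For $x\in V_\infty$ with components $x^{(i)}\in V_i$, set $\ell=\ell(x)=\langle x,z\rangle$ and $x^\perp=x-\ell z$. Let $y$ be the first component of $x^\perp$. We use the Euclidean norm
\[
|x|^2=\ell^2+|y|^2+\sum_{i\ge2}|Q(x^{(i)})|,\qquad\text{where } Q(x^{(1)})=\ell^2-|y|^2 .
\]
For $x\in\cX$ we have $|y|^2=\ell^2-m$, and $x^{(2)},\dots,x^{(d)}$ are bounded.

\subsection{The spherical transform and the pre-trace formula}

Let $\Xi_t(r)$ be the spherical function with eigenvalue $\nu^2+t^2$. For real $t$ we have $\Xi_t(r)\ll(1+r)e^{-\nu r}$. An even function $f$ on $\R$ defines the radial kernel $f(\sqrt m\cosh r)$ on $\Hn$. Let $h_f(t)$ be its integral against $\Xi_t$. If the kernel is smooth and compactly supported, the pre-trace formula reads
\begin{equation}\label{pretrace}
\sum_{x\in\cX}f(\ell(x))=\int h_f\,d\mu .
\end{equation}
The measure $\mu$ lives on $(0,\infty)$ and on finitely many points of $i[0,\nu]$; see \cite{LP}.

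Put $X=2\cosh R$ and $Y=\sqrt m\cosh R$. Let $h_R$ be the transform of the ball of radius $R$, which corresponds to $f=\mathbf 1_{[-Y,Y]}$. The main term is
\[
M(X;z,W)=\int_{i[0,\nu]}h_R\,d\mu=:\mathcal M(Y).
\]
For $t\in i[0,\nu]$ all derivatives of $\Xi_t$ are bounded, so $\mathcal M^{(j)}(Y)\ll_jY^{n-1-j}$ for large $Y$. Integration by parts gives, for fixed $\chi\in C_c^\infty(\R\setminus0)$,
\begin{equation}\label{Mosc}
\int\chi(\ell/Y)e(\alpha\ell)\,d\mathcal M(\ell)\ll Y^{n-1}(|\alpha|Y)^{-C}.
\end{equation}
For even $f$ we write
\[
\mathcal E[f]=\sum_{x\in\cX}f(\ell(x))-\int_{\sqrt m}^\infty f\,d\mathcal M .
\]
Then $E(X;z,W)=\mathcal E[\mathbf 1_{[-Y,Y]}]$, and $\mathcal E[f]=\int_{t>0}h_f\,d\mu$ for smooth compactly supported $f$.

For $R\ge1$ and real $t$ we have $h_R(t)\ll Re^{\nu R}$. Uniformly for $R,t\ge1$ we also have the standard expansion
\begin{equation}\label{hR}
h_R(t)=c_n\frac{(\sinh R)^\nu}{t^{\nu+1}}\Big(\cos\Big(tR-\frac{(n+1)\pi}4\Big)+O(t^{-1})\Big).
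\end{equation}
Indeed, $h_R$ is a constant multiple of $\int_{-R}^R(\cosh R-\cosh r)^\nu e^{itr}dr$, and \eqref{hR} is the contribution of the endpoints. The uniformity in $R$ follows from the identity $2(\cosh R-\cosh r)=e^R(1-e^{r-R})(1-e^{-r-R})$.

\subsection{Lattice vectors in a tube}

The value $k=1$ is always admissible, because $\prod_i|v^{(i)}|\gg1$ on $L\setminus0$. Every $k$ with $1\le k<\kappa(z)$ is admissible as well. Minkowski's theorem gives $\kappa(z)\le n+1$.

\begin{lemma}\label{schmidt}
If $\R z$ is spanned by a vector with algebraic coordinates, then $\kappa(z)$ is the dimension of the smallest $F$-rational subspace containing $z$.
\end{lemma}

\begin{proof}
Let $U\subset V$ be the smallest $\Q$-subspace with $z\in U\otimes\R$, and let $r=\dim_\Q U$. The line $\R z$ is stable under $F^\times$, so $U$ is an $F$-subspace. Lattice vectors outside $U$ have $|v^\perp|\gg1$.

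In a $\Q$-basis of $U$, a multiple of $z$ has real algebraic coordinates which are linearly independent over $\Q$. If $r\ge2$, Schmidt's theorem \cite{Sc} states that $|v^\perp|\gg|v|^{-1/(r-1)-\e}$ for $0\ne v\in L\cap U$. By Dirichlet's theorem the exponent $1/(r-1)$ is best possible. Hence $d\kappa(z)=r$. This is also clear if $r=1$.
\end{proof}

The Diophantine hypothesis enters the upper bounds only through the next lemma.

\begin{lemma}\label{tube}
Let $k$ be admissible and let $L'\subset V$ be a lattice. For $A\ge B>0$,
\[
\sum_{0\ne v\in L'}\Big(1+\frac{|\ell(v)|}A+\frac{|v^\perp|}B\Big)^{-C}\ll AB^{dk-1}(1+B)^D .
\]
\end{lemma}

\begin{proof}
By a dyadic decomposition it is enough to bound the number of nonzero $v$ in the cylinder $|\ell|\le A$, $|v^\perp|\le B$. If $B\gg1$, this number is $O(AB^{D-1})$. If $B$ is small, the difference $v$ of two distinct lattice points of the cylinder satisfies $|\ell(v)|\asymp|v|\gg B^{1-dk}$, by \eqref{adm}. One of the lattice points is $0$, so there are $O(AB^{dk-1})$ others.
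\end{proof}

\section{The circle method and the proof of Theorem \ref{main}}

Fix an even smooth function $\chi$, supported in $\frac12\le|\ell|\le2$ and equal to $1$ near $\pm1$. For large $Y$ put
\[
S(\alpha)=\sum_{x\in\cX}\chi(\ell(x)/Y)\,e(\alpha\ell(x)).
\]
Most of this section is devoted to the following estimate.

\begin{proposition}\label{expsum}
Let $k$ be admissible. Uniformly for $A\ge Y^{\e-1}$,
\[
\frac1A\int_{A\le|\alpha|\le2A}|S(\alpha)|\,d\alpha\ll Y^{\frac n2+\e}+Y^{n-1-k+\e}.
\]
\end{proposition}

\subsection{A delta symbol}

Let $P=(Y,1,\dots,1)\in\R^d$. For $u\in\R^d$ define $\varrho=\varrho(u)\in\R^d$ by $\varrho_i=(P_i^{-2}+P_i^2u_i^2)^{1/2}$. The substitution $\tau=P^2u$ gives $Y\Nm\varrho=\prod_i(1+\tau_i^2)^{1/2}$. Therefore
\begin{equation}\label{meas}
\Nm\varrho\ge Y^{-1},\qquad\operatorname{vol}\{u:\Nm\varrho\le r\}\ll Y^{-2}(Yr)^{1+\e}.
\end{equation}
For a nonzero ideal $\fq\subset\cO$, let $\mathcal A(\fq)$ be the set of $a\in F/\fd^{-1}$ with annihilator $\fq$. We write $b=\Nm\fq\Nm\varrho$ and $B=b^{1/d}$.

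\begin{lemma}\label{delta}
There are functions $U_\fq(u)\ll(1+b)^{-C}$ such that, for all $h\in\cO$,
\[
\mathbf 1_{h=0}=\sum_\fq\sum_{a\in\mathcal A(\fq)}\int_{\R^d}U_\fq(u)\,e\big(\Tr((a+u)h)\big)\,du .
\]
\end{lemma}

\begin{proof}
On $\R^{2d}$ consider the radial function $g(p)=(2\pi|p|^2/d-1)e^{-\pi|p|^2}$. It satisfies
\[
\hat g=-g,\qquad g(0)=-1,\qquad\int_{\R^d}g(p,0)\,dp=0.
\]
The lattice $\{(c/P,P(cu-c')):c\in\cO,\ c'\in\fd^{-1}\}$ is self-dual for the standard symplectic form. So it has covolume one and is isometric to its Euclidean dual. By Poisson summation, $g$ sums to $0$ over this lattice, and hence to $1$ over its nonzero vectors.

The nonzero vectors with $c=0$ do not depend on $u$ and have length $\gg Y^{1/d}$. They contribute $O(Y^{-1})$. In the other terms we write $c'=ca$ with $a\in F$. Then $c$ runs over the nonzero elements of the annihilator $\fq(a)$ of $a$ modulo $\fd^{-1}$. We obtain
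\[
\sum_{a\in F}U_{\fq(a)}(u-a)=1,\qquad U_\fq(u)=c_Y\sum_{0\ne c\in\fq}g(c\varrho(u),0),
\]
with a constant $c_Y=1+O(Y^{-1})$. The identity of the lemma follows on averaging against $e(\Tr(uh))$ over $\R^d/\fd^{-1}$.

The lattices $B^{-1}\varrho\fq\subset\R^d$ have a fixed covolume, and their nonzero vectors have $\Nm\ge1$. By Mahler's criterion they lie in a compact set. For $B\ge1$ the bound for $U_\fq$ now follows from the decay of $g$. For $B\le1$ it follows from Poisson summation over $\varrho\fq$, in which the zero frequency vanishes.
\end{proof}

\subsection{Poisson summation}

Choose $\Psi\in C_c^\infty(V_\infty)$, independent of $Y$ and supported in $|y|\ge1/4$, such that $\Psi(x/P)=\chi(\ell(x)/Y)$ for $x\in\cX$. We detect the equation $Q(x)=m$ by Lemma \ref{delta}, and apply Poisson summation to each class modulo $\fq L$. Up to a constant factor, $S(\alpha)$ equals
\begin{equation}\label{dual}
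\sum_\fq\sum_{\xi\in\fq^{-1}L^*}\mathcal K_\fq(\xi)\int_{\R^d}U_\fq(u)e(-\Tr(mu))\,I(u,\xi-\alpha z)\,du,
\end{equation}
where
\begin{align*}
\mathcal K_\fq(\xi)&=\sum_{a\in\mathcal A(\fq)}\frac1{(\Nm\fq)^{n+1}}\sum_{x\in(v_0+L)/\fq L}e\big(\Tr(a(Q(x)-m))+\langle x,\xi\rangle\big),\\
I(u,\eta)&=\int_{V_\infty}\Psi(x/P)\,e\big(\Tr(uQ(x))-\langle x,\eta\rangle\big)\,dx .
\end{align*}

After the substitution $x\mapsto Px$, the quadratic phase on $V_i$ has coefficient $P_i^2u_i$, and $1+P_i^2|u_i|\asymp P_i\varrho_i$. Fresnel's formula saves a factor $(P_i\varrho_i)^{(n+1)/2}$. Integration by parts gives rapid decay once $|P_i\eta^{(i)}|$ exceeds $P_i\varrho_i$. Thus
\begin{equation}\label{Ibound}
I(u,\eta)\ll(Y/\Nm\varrho)^{\frac{n+1}2}(1+|\eta/\varrho|)^{-C}.
\end{equation}

\begin{lemma}\label{kloost}
For $q\ge1$ we have $\sum_{q\le\Nm\fq<2q}\max_\xi|\mathcal K_\fq(\xi)|\ll q^{1-n/2+\e}$.
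\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $|\mathcal K_\fq(\xi)|$ is a product of local sums. Call a prime $\mathfrak p$ good if $\mathfrak p\nmid2m$ and $L_{\mathfrak p}$ is unimodular and contains $v_0$. All but finitely many primes are good.

By Weyl differencing, the normalised sum over $x$ modulo $\mathfrak p^j$ is $O((\Nm\mathfrak p^j)^{-(n+1)/2})$. So the local sum is $O((\Nm\mathfrak p^j)^{-(n-1)/2})$. Now let $\mathfrak p$ be good and $j=1$. Completing the square gives $(\Nm\mathfrak p)^{-(n+1)/2}$ times a unimodular constant times
\[
\sum_{a\in(\cO/\mathfrak p)^\times}\Big(\frac a{\mathfrak p}\Big)^{n+1}\psi(-ma+ca^{-1}),
\]
with some $c$ and a nontrivial additive character $\psi$. As $\mathfrak p\nmid m$, the bounds of Weil and Sali\'e show that this sum has modulus at most $2(\Nm\mathfrak p)^{1/2}$.

Consequently $\mathcal K_\fq(\xi)\ll(\Nm\fq)^{-n/2+\e}(\Nm\fq_0)^{1/2}$, where $\fq_0$ is obtained from $\fq$ by deleting the good primes which divide it exactly once. The ideal $\fq_0$ is squarefull up to a bounded factor. Hence the sum of $(\Nm\fq_0)^{1/2}$ over our range of $\fq$ is
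\[
\ll q\sum_{\Nm\fq_0<2q}(\Nm\fq_0)^{-1/2}\ll q^{1+\e}.\qedhere
\]
\end{proof}

\subsection{Averaging along the line}

\begin{proof}[Proof of Proposition \ref{expsum}]
We begin with $\xi=0$. On the support of $\Psi$ we may use $\ell$, $Q(x^{(1)})$ and $y/|y|$ as coordinates on $V_1$. Integration by parts in $\ell$ gives $I(u,-\alpha z)\ll Y^{n+1}(|\alpha|Y)^{-C}$, uniformly in $u$. Here $|\alpha|Y\ge Y^\e$, while $\sum_\fq|\mathcal K_\fq(0)|\int|U_\fq|$ is bounded by a fixed power of $Y$. So these terms contribute $O(1)$.

For the other terms, fix $\fq$ and $u$. By Minkowski's theorem there is a nonzero $c\in\fq$ with $|c_i|\varrho_i\ll B$ for all $i$. Since $\Nm(c\varrho)\ge B^d$, we have in fact $|c_i|\varrho_i\asymp B$. Put $v=c\xi\in L^*$ and $A'=|c_1|A+B$. Then
\[
|(\xi-\alpha z)/\varrho|\asymp\frac{|\ell(v)-c_1\alpha|+|v^\perp|}B .
\]
It follows that
\[
\frac1A\int_{|\alpha|\le2A}\big(1+|(\xi-\alpha z)/\varrho|\big)^{-C-2}d\alpha\ll\frac B{A'}\Big(1+\frac{|\ell(v)|}{A'}+\frac{|v^\perp|}B\Big)^{-C}.
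\]
By Lemma \ref{tube}, the sum of this over $\xi\ne0$ is $O(B^{dk}(1+B)^D)=O(b^k(1+b)^{n+1})$.

Now split \eqref{dual} into dyadic ranges $\Nm\fq\asymp q$ and $\Nm\varrho\asymp r$, so that $b\asymp qr$. We use \eqref{meas}, \eqref{Ibound} and Lemmas \ref{delta} and \ref{kloost}. Apart from a factor $(qrY)^\e$, one range contributes
\[
\ll q^{1-\frac n2}\cdot\frac rY\cdot\Big(\frac Yr\Big)^{\frac{n+1}2}\frac{b^k}{(1+b)^C}\asymp Y^{\frac{n-1}2}r^{-\frac12}\frac{b^{k+1-\frac n2}}{(1+b)^C}.
\]
As $b\gg r\gg1/Y$, the right side is $\ll(Y^{n/2}+Y^{n-1-k})(1+b)^{-1}$. Summing over the ranges proves the proposition.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}

Let $\delta=Y^{-n}$. Let $f$ be the convolution of the indicator of $|\ell|\le Y\pm\delta$ with an even nonnegative bump function of mass one and radius $\delta$. The two signs give a majorant and a minorant of $\mathbf 1_{[-Y,Y]}$. Their main terms differ by $O(\delta Y^{n-2})=O(1)$, so it suffices to bound $\mathcal E[f]$.

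Take an even $\chi_0\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Put $A_0=Y^{\e-1}$, and write $f=f_0+f_1$ with
\[
f_1(\ell)=\chi(\ell/Y)\int\big(1-\chi_0(\alpha/A_0)\big)\hat f(\alpha)e(\alpha\ell)\,d\alpha .
\]
The function $f_0$ is supported in $|\ell|\le2Y$, is constant for $|\ell|\le Y/2$, and satisfies $f_0^{(j)}\ll_jA_0^j$. Hence the $j$-th power of the Laplacian sends its radial kernel to a function which is $O(Y^{2j\e})$. For real $t$ this gives
\[
h_{f_0}(t)\ll Y^\nu(\log Y)(1+|t|Y^{-\e})^{-C}.
\]
By \eqref{weyl} we get $\mathcal E[f_0]\ll Y^{\nu+(n+1)\e}$.

For $f_1$ we use $\hat f(\alpha)\ll|\alpha|^{-1}(1+\delta|\alpha|)^{-1}$. By \eqref{Mosc} we have $\int f_1\,d\mathcal M\ll1$. By Proposition \ref{expsum},
\[
\sum_{x\in\cX}f_1(\ell(x))\ll\int_{|\alpha|\ge A_0}\frac{|S(\alpha)|\,d\alpha}{|\alpha|(1+\delta|\alpha|)}\ll\big(Y^{\frac n2}+Y^{n-1-k}\big)Y^\e\log Y .
\]
We choose an admissible $k\ge\kappa(z)-\e$, and the theorem follows. \qed

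\section{The spectral estimate and the second moment}

Throughout this section we assume $\kappa(z)\ge n-1$.

\subsection{Theta functions}

Let $\mathbb A$ be the adele ring of $F$ and $\psi$ the standard character of $F\backslash\mathbb A$. Let $G$ be the metaplectic double cover of $\mathrm{SL}_2(\mathbb A)$, and $G_1$ its factor at the first real place. We use the Weil representation $\omega$ of $G$ on $\cS(V\otimes_F\mathbb A)$; see \cite{We}. It commutes with $H=\mathrm{SO}^+(V_1)$. The upper unipotent element $n(u)$ acts as multiplication by $\psi(uQ(x))$. At a real place, $\operatorname{diag}(r,1/r)$ with $r>0$ acts by $\varphi(x)\mapsto r^{(n+1)/2}\varphi(rx)$.

For $\varphi\in\cS(V_1)$, let $\Phi$ be the product of $\varphi$, the Gaussians $e^{-|Q(x^{(i)})|}$ for $i\ge2$, and the indicator of the closure of $v_0+L$ at the finite places. The function
\[
\theta_\varphi(g)=\sum_{x\in V}\omega(g)\Phi(x)
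\]
is left invariant under $\mathrm{SL}_2(F)$. We write $\|\varphi\|$ for the norm of $\theta_\varphi$ in $L^2=L^2(\mathrm{SL}_2(F)\backslash G)$.

On $V_1$ let $\Box=\partial_\ell^2-\sum_j\partial_{y_j}^2$ and $\mathsf H=x\cdot\nabla+\nu$. The Lie algebra of $G_1$ acts through $iQ$, $\mathsf H+1$ and $i\Box$, and its lower unipotent subgroup acts by the operators $e^{is\Box}$. Let $\Delta$ be the Casimir operator of $H$, normalised to induce the hyperbolic Laplacian on the hyperboloids. Writing $\Box$ in polar coordinates, and using $[\Box,Q]=4(\mathsf H+1)$, we find
\begin{equation}\label{casimir}
\mathsf T:=-\Delta-\nu^2=Q\Box-\mathsf H^2=\tfrac12(Q\Box+\Box Q)-(\mathsf H+1)^2-1 .
\end{equation}
The last expression is the action of a Casimir element $\Omega$ of $G_1$. So $\theta_{\mathsf T\varphi}=\Omega\theta_\varphi$. The operator $\Omega$ is essentially self-adjoint on the smooth vectors of $L^2$ \cite{NS}.

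To remove the term $x=0$ we work in the closed subspace
\[
\cS_0=\{\varphi\in\cS(V_1):\omega(g)\varphi(0)=0\text{ for all }g\in G_1\}.
\]
It is stable under $G_1\times H$. It contains $\Delta\cS(V_1)$, because $\Delta$ commutes with $\omega$ and $\Delta\varphi(0)=0$.

\subsection{The $L^2$-bound for a thin tube}

\begin{proposition}\label{needle}
Let $T\ge1$, and let $\varphi\in\cS_0$ have the form $\varphi(\ell,y)=\varphi_0(\ell,Ty)$, where $\varphi_0$ lies in a fixed bounded subset of $\cS(V_1)$. Then $\|\varphi\|^2\ll T^{-n+\e}$.
\end{proposition}

The case $T=1$ shows that $\varphi\mapsto\theta_\varphi$ is continuous from $\cS_0$ to $L^2$.

\begin{proof}
The norm is $G_1$-invariant, so we may replace $\varphi$ by its dilate $T^{-(n+1)/2}\varphi_0(\ell/T,y)$. Let $a_B$ equal $\operatorname{diag}(1/B,B)$ at every real place. We integrate over a Siegel set and average over a compact set of right translations. This gives a compact $\mathcal C\subset G$ and a constant $B_0$ such that
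\begin{equation}\label{siegel}
\|\varphi\|^2\ll\int_{\mathcal C}\int_0^{B_0}\int_{F\backslash\mathbb A}|\theta_\varphi(n(u)a_Bg)|^2\,du\,B^{2d}\frac{dB}B\,dg ,
\end{equation}
where $dg$ is Haar measure.

Let $g\in\mathcal C$, and let $(\gamma,\delta)$ be the bottom row of its first component $g_1$. The Weil representation on $V_1$ is the tensor product of those in the variables $\ell$ and $y$. In the variable $\ell$ we are applying $g_1\operatorname{diag}(1/T,T)$ to $\varphi_0$. The Iwasawa decomposition of this element has diagonal part $\operatorname{diag}(1/A,A)$, where
\[
A=(\gamma^2T^{-2}+\delta^2T^2)^{1/2}.
\]
Thus $|\gamma\delta|^{1/2}\le A\ll T$, and in particular $\int_{\mathcal C}A^{-1}dg\ll1$.

Upper unipotent elements do not change absolute values, and compact sets of group elements take bounded sets of Schwartz functions to bounded sets. Hence, for $v\in V$,
\[
\omega(a_Bg)\Phi(v)\ll\frac{T^{-n/2}}{(AB^D)^{1/2}}\,\Upsilon(v),\qquad\Upsilon(v)=\Big(1+\frac{|\ell(v)|}{AB}+\frac{|v^\perp|}B\Big)^{-C}.
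\]
The left side vanishes at $v=0$ and outside a fixed lattice $L'$. By Parseval's identity, the inner integral in \eqref{siegel} is
\begin{equation}\label{pairs}
\ll\frac{T^{-n}}{AB^D}\sum_{\substack{v,v'\in L'\setminus0\\Q(v)=Q(v')}}\Upsilon(v)\Upsilon(v').
\end{equation}

The equation $Q(v)=Q(v')$ implies $\big||\ell(v)|-|\ell(v')|\big|\le|v^\perp|+|v'^\perp|$. For given $v$ it therefore has $O(2^{jD}(1+|v^\perp|))$ solutions with $|v'^\perp|\le2^j$, where $j\ge0$. Since $B\ll1$, the sum over $v'$ is $O(1+|v^\perp|)$. Lemma \ref{tube} now bounds the double sum by $O((A+1)B^{dk})$.

We take $k=n-1-\e$, so that $dk-D+2d=-d\e$. The range $B\ge T^{-2}$ contributes to \eqref{siegel}
\[
\ll T^{-n}\int_{\mathcal C}(1+A^{-1})\,dg\int_{T^{-2}\le B\le B_0}B^{-d\e}\frac{dB}B\ll T^{-n+2d\e}.
\]
For $B\le T^{-2}$ we have $\Upsilon(v)\ll(TB/|v|)^C\le(B^{1/2}/|v|)^C$. By \eqref{pairs}, this range contributes $O(T^{-n})$.
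\end{proof}

\subsection{An energy estimate}

We next bound the sum over $\cX$ by norms of theta functions. On the functions used below, $\Box$ has size $T^2$, and the ordinary Sobolev inequality would cost a factor $T^2$. For a function whose spectrum is concentrated in a unit interval, the following lemma reduces the cost to $T$. Put
\[
\mathcal D=\{1,\ \mathsf H,\ \mathsf H^2,\ T^{-2}\Box,\ T^{-2}\Box\mathsf H\}.
\]

\begin{lemma}\label{energy}
Uniformly for $\varphi\in\cS_0$, $T\ge1$ and $\tau\in\R$,
\[
\Big|\sum_{x\in\cX}\varphi(x^{(1)})\Big|^2\ll T\sum_{\mathsf D\in\mathcal D}\Big(\|\mathsf D\varphi\|^2+T^{-2}\|(\mathsf T-\tau^2)\mathsf D\varphi\|^2\Big).
\]
\end{lemma}

\begin{proof}
Set
\[
Z_\varphi(p,s)=e^{\nu p}\sum_{x\in\cX}(e^{is\Box}\varphi)(e^px^{(1)}).
\]
We first show that
\begin{equation}\label{local}
\int_0^1\int_{-1}^1|Z_\varphi(p,s)|^2\,dp\,ds\ll\|\varphi\|^2 .
\end{equation}
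The $m$-th Fourier coefficient of $\theta_\varphi$ is
\[
\int_{F\backslash\mathbb A}\theta_\varphi(n(u)g)\psi(-mu)\,du=\sum_{Q(x)=m}\omega(g)\Phi(x).
\]
Let $g_1$ be the product of $n(u_1)$, of $\operatorname{diag}(e^p,e^{-p})$ and of the element acting by $e^{is\Box}$. Let the other components of $g$ lie in a small neighbourhood of the identity. They fix the finite part of $\Phi$. They also keep each Gaussian constant, and of size $\asymp1$, on the sphere containing the points $x^{(i)}$. So the Fourier coefficient has modulus $\asymp|Z_\varphi(p,s)|$.

We integrate its square over this compact set of $g$, with $|u_1|\le1$. There the Haar measure of $G_1$ is comparable to $du_1\,dp\,ds$. The Cauchy--Schwarz inequality in $u$ gives \eqref{local}, since a compact subset of $G$ maps to the quotient with bounded multiplicity.

Write $Z=Z_\varphi$. From \eqref{casimir}, from $Q(e^px)=me^{2p}$ and from $[\mathsf H,\Box]=-2\Box$ we obtain
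\[
me^{2p}\partial_sZ=i\big(Z_{\mathsf T\varphi}+\partial_p^2Z\big),\qquad\partial_pZ=Z_{\mathsf H\varphi}-2isZ_{\Box\varphi}.
\]
Take a smooth $\chi_1\ge0$, supported in $(-1,1)$ and equal to $1$ near $0$, and define
\[
J_\varphi(s)=m\int\chi_1(p)e^{2p}|Z(p,s)|^2\,dp .
\]
We differentiate and integrate by parts once. The terms $\tau^2|Z|^2$ and $|\partial_pZ|^2$ are real, so
\[
J_\varphi'(s)=-2\operatorname{Im}\int\big(\chi_1Z_{(\mathsf T-\tau^2)\varphi}-\chi_1'\,\partial_pZ\big)\overline Z\,dp .
\]
Together with \eqref{local}, this yields
\begin{align*}
J_\varphi(0)&\le T\int_0^{1/T}J_\varphi\,ds+\int_0^{1/T}|J_\varphi'|\,ds\\
&\ll T\|\varphi\|^2+\|\varphi\|\big(\|(\mathsf T-\tau^2)\varphi\|+\|\mathsf H\varphi\|+T^{-1}\|\Box\varphi\|\big)\\
&\ll T\big(\|\varphi\|^2+T^{-2}\|(\mathsf T-\tau^2)\varphi\|^2+\|\mathsf H\varphi\|^2+\|T^{-2}\Box\varphi\|^2\big).
\end{align*}
At $s=0$ we have $\partial_pZ=Z_{\mathsf H\varphi}$. The Sobolev inequality in $p$ gives $|Z(0,0)|^2\ll J_\varphi(0)+J_{\mathsf H\varphi}(0)$, and the lemma follows.
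\end{proof}

\subsection{Spectral multipliers}

Let $K\subset H$ be the stabiliser of $z$, and let $\varphi\in\cS_0$ be $K$-invariant. For $z'=gz$ with $g\in H$, the function $\varphi_{z'}(x)=\varphi(g^{-1}x)$ is well defined. Let $\mathcal P$ be the algebra of even Paley--Wiener functions. Each $h\in\mathcal P$ is the spherical transform of a smooth compactly supported radial kernel $\check h$, and we put
\[
\varphi*h=\int_{\Hn}\check h(\rho(z,z'))\,\varphi_{z'}\,dz'.
\]
This is again a $K$-invariant element of $\cS_0$. The operation commutes with $\mathsf H$, $\Box$ and $\mathsf T$. On the hyperboloid $Q=m$ it is the convolution of radial kernels, so it multiplies the spherical transform by $h$. Let $\sigma_\varphi$ be the spectral measure of $\theta_\varphi$ with respect to $\Omega$. Its total mass is $\|\varphi\|^2$.

\begin{lemma}\label{calculus}
We have $\theta_{\varphi*h}=h(\sqrt\Omega)\theta_\varphi$. Moreover, $\sigma_\varphi$ is supported in $[-C_0,\infty)$, for a constant $C_0\ge\nu^2$ which does not depend on $\varphi$.
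\end{lemma}

\begin{proof}
The function $\Theta(z')=\theta_{\varphi_{z'}}$ on $\Hn$ is smooth with values in $L^2$. By \eqref{casimir} it satisfies $(-\Delta-\nu^2)\Theta=\Omega\Theta$. Let $\Pi$ be the spectral projection of $\Omega$ to a bounded interval. The mean of $\Pi\Theta$ over the sphere of radius $r$ about $z$ is the regular solution of the radial equation, in which $\Omega\Pi$ is a bounded operator. It therefore equals $\Xi_{\sqrt\Omega}(r)\Pi\theta_\varphi$. We integrate against $\check h$ and let $\Pi$ increase to the identity. This proves the first assertion.

The norm $\|\cdot\|$ is dominated by a fixed Schwartz seminorm. Hence $\|\varphi_{z'}\|\ll_\varphi e^{C_1\rho(z,z')}$, with $C_1$ independent of $\varphi$. It follows that
\[
\int|\Xi_{\sqrt\lambda}(r)|^2\,d\sigma_\varphi(\lambda)\ll_\varphi e^{2C_1r}.
\]
For $\tau>0$ the function $\Xi_{i\tau}(r)$ increases with $\tau$ and is $\gg_\tau e^{(\tau-\nu)r}$. So $\sigma_\varphi$ has no mass below $-(C_1+\nu)^2$.
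\end{proof}

\subsection{The proof of Theorem \ref{spectral}}

Choose an even $a\in C_c^\infty(\R)$ equal to $1$ for $|\ell|\le2\sqrt m$. Choose a smooth radial function $b(y)\ge0$ with $b(0)=1$ and sufficiently small support. For $T\ge1$ put
\[
\varphi_T=T^{-2}\Delta\big[a(\ell)b(Ty)\big]\in\cS_0 .
\]
This function is even and $K$-invariant. Its restriction to $Q=m$ has spherical transform
\[
h_T(t)=-\frac{t^2+\nu^2}{T^2}\int_{\Hn}b(T\sqrt m\sinh r)\,\Xi_t(r)\,d\operatorname{vol}.
\]
For $0\le t\le3T$ we have $\Xi_t(r)\ge1/2$ on the support of the integrand. Hence
\begin{equation}\label{hT}
|h_T(t)|\gg T^{-n}\qquad(T\le t\le3T).
\end{equation}
In the variables $(\ell,Ty)$, the operators $Q$, $\mathsf H$ and $T^{-2}\Box$ have polynomial coefficients which stay bounded as $T$ grows. By \eqref{casimir}, Proposition \ref{needle} applies to each $\mathsf D\varphi_T$ with $\mathsf D\in\mathcal D$. So the measure $\sigma=\sum_{\mathsf D\in\mathcal D}\sigma_{\mathsf D\varphi_T}$ has total mass $O(T^{-n+\e})$.

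Fix $\eta\in\mathcal P$ which is nonnegative on $\R$ and at least $1$ on $[-1,1]$. For integers $T\le j<2T$ put $\eta_j(t)=\eta(t-j)+\eta(t+j)$ and
\[
\mathcal I_j=\int|\eta_j(\sqrt\lambda)|^2\big(1+T^{-2}|\lambda-j^2|^2\big)\,d\sigma(\lambda).
\]
The function $\eta$ decays rapidly in horizontal strips, and $|t^2-j^2|\ll T(1+|t\pm j|)^2$ for either sign. So the sum over $j$ of the integrands is bounded on $[-C_0,\infty)$, and
\begin{equation}\label{sumI}
\sum_{T\le j<2T}\mathcal I_j\ll T^{-n+\e}.
\end{equation}

Let $h\in\mathcal P$. We apply Lemma \ref{energy} to $\varphi_T*(h\eta_j)$, with $\tau=j$. We evaluate the left side by \eqref{pretrace} and the right side by Lemma \ref{calculus}. The result is
\[
\Big|\int h\,\eta_jh_T\,d\mu\Big|^2\ll T\,\mathcal I_j\sup_{\lambda\ge-C_0}|h(\sqrt\lambda)|^2 ,
\]
with a constant independent of $h$. By the Stone--Weierstrass theorem, the functions $h(\sqrt\lambda)$ are uniformly dense among the continuous functions on $[-C_0,\infty)$ which vanish at infinity. Therefore the finite measure $\eta_jh_T\mu$ has total variation $O((T\mathcal I_j)^{1/2})$. By \eqref{hT} and \eqref{sumI},
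\[
\sum_{T\le j<2T}|\mu|([j,j+1))^2\ll T^{2n}\cdot T\cdot T^{-n+\e}=T^{n+1+\e}.
\]
We sum over dyadic $T$. The second assertion follows by Cauchy--Schwarz. \qed

\subsection{The proof of Theorem \ref{moment}}

Let $0<\delta<1$. We convolve the indicators of the balls of radii $R\pm\delta$ with a smooth nonnegative radial bump of mass one and radius $\delta$. This gives a majorant and a minorant for the ball of radius $R$. The transform $g_\delta$ of the bump is $O((1+\delta|t|)^{-C})$ on $\R$ and $1+O(\delta)$ on $i[0,\nu]$. Hence
\[
|E(X;z,W)|\le\max_\pm\Big|\int_{t>0}h_{R\pm\delta}\,g_\delta\,d\mu\Big|+O(\delta X^{n-1}).
\]
The range $t<1$ contributes $O(X^\nu\log X)$. By Theorem \ref{spectral} the integral $\int_{t\ge1}t^{-\nu-2}d|\mu|$ converges, so the remainder in \eqref{hR} contributes $O(X^\nu)$. We arrive at
\begin{equation}\label{EF}
E(X;z,W)\ll X^\nu\sum_{\pm,\pm}|\mathcal F(\pm R\pm\delta)|+X^\nu\log X+\delta X^{n-1},
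\end{equation}
where $\mathcal F(r)=\int_{t\ge1}e^{itr}t^{-\nu-1}g_\delta(t)\,d\mu(t)$.

Taking absolute values, Theorem \ref{spectral} gives $\mathcal F\ll\delta^{-1/2-\e}$. The choice $\delta=X^{-(n-1)/3}$ proves the pointwise bound.

For the second moment put $b_j=j^{-\nu-1}(1+\delta j)^{-1}|\mu|([j,j+1))$. Let $I$ be an interval of length one. We majorise its indicator by a translate of a fixed smooth compactly supported function, and expand the square. This gives
\[
\int_I|\mathcal F(r)|^2\,dr\ll\sum_{j,j'\ge1}\frac{b_jb_{j'}}{(1+|j-j'|)^2}\ll\sum_{j\ge1}b_j^2\ll\delta^{-\e},
\]
by Theorem \ref{spectral} and $2\nu+2=n+1$. As $x$ runs over $[X,2X]$, the radius runs over an interval of length at most one, and $dx\asymp X\,dR$. We take $\delta=X^{-n}$ in \eqref{EF}. \qed

\begin{remark}\label{sharp}
If $\Gamma$ is cocompact, the second moment in Theorem \ref{moment} is not $o(X^{n-1})$. To see this, convolve $e^{-\nu R}E$ with a test function in $R$. By \eqref{hR} and Theorem \ref{spectral}, the spectral expansion then converges uniformly for large $R$. For fixed $t>0$, the function $e^{-\nu R}h_R(t)$ differs by $o(1)$ from a nonzero sinusoid of frequency $t$. So a second moment of size $o(X^{n-1})$ would force $\mu(\{t\})=0$ for all $t>0$. The step function $N$ would then agree with the continuous function $M$, which is impossible.
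\end{remark}

\section{Lower bounds and the exact exponent}

\subsection{The proof of Theorem \ref{lower}}

Let $\cX'$ be $\cX$, or the orbit in $\cX$ which corresponds to $w$. We use $\mathcal M$ and $\mathcal E$ for this set; the estimate \eqref{Mosc} holds as before. Let $L'$ be the dual of $\cO v_0+L$, and fix $k>\kappa(z)$. Since $k$ is not admissible, there are arbitrarily small $B>0$ for which some nonzero $v\in L'$ satisfies
\[
|v^\perp|\le B,\qquad|v|\le B^{1-dk}.
\]

Let $c_0>0$ be a small constant. Minkowski's theorem gives a nonzero $c\in\cO$ with $|c_i|\le c_0/B$ for $i\ge2$ and $|c_1|\ll_{c_0}B^{d-1}$. Write $cv=\alpha z+\xi$ with $\xi=cv^\perp$. Then
\[
\alpha\ll_{c_0}B^{-d(k-1)},\qquad\xi^{(1)}\ll_{c_0}B^d,\qquad|\xi^{(i)}|\le c_0\quad(i\ge2).
\]
We also have $|\alpha|\gg1$, because $cv$ is a nonzero lattice vector and $\xi$ is small.

Put $Y=c_0'B^{-d}$, where $c_0'$ is small in terms of $c_0$. For $x\in\cX$ with $|\ell(x)|\le2Y$ we have $|\langle x,\xi\rangle|\le1/6$, while $\langle x,cv\rangle\in\Z$. Hence $\cos(2\pi\alpha\ell(x))\ge1/2$ for all these $x$.

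Let $\chi\ge0$ be smooth, even, not identically zero, and supported in $1\le|\ell|\le2$. Put $f(\ell)=\chi(\ell/Y)\cos(2\pi\alpha\ell)$. The counting function is asymptotic to a positive multiple of $X^{n-1}$, so $\sum_{x\in\cX'}f(\ell(x))\gg Y^{n-1}$. By \eqref{Mosc} we have $\int f\,d\mathcal M\ll Y^{n-2}$. Partial summation, with $X=2Y/\sqrt m$, now gives
\[
Y^{n-1}\ll|\mathcal E[f]|\ll|\alpha|\int_X^{2X}|E(x;z,w)|\,dx .
\]
Since $\alpha\ll Y^{k-1}$, the mean of $|E|$ over $[X,2X]$ is $\gg X^{n-1-k}$ for arbitrarily large $X$. \qed

\subsection{The proof of Corollary \ref{exact}}

Part (a) combines Theorems \ref{main} and \ref{lower}. These theorems also show that, for $\beta>n/2$, we have $\beta(z)=\beta$ if and only if $\kappa(z)=n-1-\beta$.

Let $F=\Q$. By Jarn\'ik's theorem \cite{Ja}, for each $\omega\in[1/n,\infty]$, the points of an open ball in $\R^n$ with exponent of simultaneous approximation equal to $\omega$ form a nonempty set of Hausdorff dimension $(n+1)/(1+\omega)$. Thus $\{z:\kappa(z)=\kappa\}$ has dimension $(n+1)(1-1/\kappa)$, which gives (b). By Theorem \ref{lower}, the bound \eqref{sqrt} fails whenever $\kappa(z)<\nu$. This set has dimension at least
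\[
(n+1)\Big(1-\frac1\nu\Big)=n-1-\frac4{n-1},
\]
which gives (c). \qed

\end{document}
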